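\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AC}{\mathcal{AC}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\title{Large subsurface distances without the graphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Johnson, Minsky and Moriah that a
subsurface in which the disk sets of a Heegaard splitting are far apart is
isotopic into every Heegaard surface of small genus. The proof does not use
the Rubinstein--Scharlemann graphic, and it lowers the additive constant in
the exceptional cases from $2$ to $1$.
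\end{abstract}

\maketitle

\section{Introduction}

Hartshorn \cite{Ha} bounded the Hempel distance \cite{He} of a Heegaard
splitting by twice the genus of any incompressible surface in the manifold.
Scharlemann and Tomova \cite{ST} bounded it by twice the genus of any other
Heegaard surface that is not a stabilization of the given one. Johnson, Minsky
and Moriah \cite{JMM} found the corresponding statement for distance measured
in a subsurface. We give a simpler proof of their theorem, in a slightly
stronger form.

\begin{theorem}\label{main}
Let $\Sigma$ and $\Lambda$ be Heegaard surfaces of genus at least $2$ in a
closed orientable $3$-manifold $M$, and let $F\subset\Sigma$ be a proper
connected essential subsurface. If
$$ d_F(\Sigma) > 2g(\Lambda)+c(F), $$
then $\Lambda$ is ambient isotopic to a surface that contains $F$.

The constant $c(F)$ is $1$ if $F$ is an annulus, a $4$-holed sphere, or a $1$-
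or $2$-holed torus, and is $0$ otherwise.
\end{theorem}

The number $d_F(\Sigma)$ is the distance, in the arc and curve complex of $F$,
between the projections of the two disk sets of $\Sigma$; see Section
\ref{projections}. The hypotheses are those of the published version of
\cite{JMM}, except that the constant there is $2$ where ours is $1$. Manifolds
with boundary are discussed in Remark \ref{boundary}. Numbered references to
\cite{JMM} follow its arXiv version.

The only earlier proof known to us is the original one. It makes a pair of
sweepouts into a stable map to the plane \cite{KS} and studies two regions in
the resulting Rubinstein--Scharlemann graphic \cite{RS}. Where these regions
touch, it goes through the possible configurations of two simultaneous
saddles. We need neither stable maps, nor Cerf theory, nor a list of
configurations. Apart from general position and standard facts about surfaces,
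we use only Dehn's lemma and Waldhausen's description of incompressible
surfaces in a product.

Write the complement of the spines of $\Sigma$ as $\Sigma\times\RR$, and call a
level copy of $F$ a \emph{gate}. Roughly speaking, a side of $\Lambda$ is
\emph{blocked} if there are finitely many gates that no path on that side can
run through. We prove two things.
\begin{enumerate}
\item If both sides are blocked, then $F$ is isotopic into $\Lambda$.
\item If neither is blocked and $\Lambda$ is in good position, then $\Lambda$
contains a chain of level curves that cut $F$, and this chain bounds
$d_F(\Sigma)$.
\end{enumerate}
Being blocked is an open condition and passes to subsets. So a connectedness
argument gives a position with both sides blocked or neither, and a second use
of the same argument makes that position good.

With just one gate, we would learn in (2) only that every level contains some
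curve that cuts $F$. This does not suffice for the count, because two parallel
level curves can appear or cancel at a saddle whose third curve is trivial.
Li \cite{Li} treats such saddles in the case of Hempel distance; the proof of
\cite[Lemma 6.3]{JMM} appears to overlook them. Following one connected chain
avoids the difficulty.

Several ingredients are not new. The compression argument for (1) is that of
\cite[Proposition 4.1]{JMM}, which follows Johnson \cite{Jo}. Counting pairs of
pants between two meridians goes back to Kobayashi \cite{Ko} and was developed
in \cite{Ha,BS,ST,Li,Jo,JMM}. The connectedness argument is of the kind used by
Gabai \cite{Ga} and in \cite{RS}. Lemma \ref{missing} is a version of
\cite[Lemma 2.1]{JMM}, itself a variant of a result of Masur and Schleimer
\cite{MS}, and uses the same band sums. The two arcs in Lemma \ref{two saddles}
occur, for particular configurations, in \cite[Lemma 5.3]{JMM}. What we add is
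the notion of blocking, the perturbation that replaces the graphic, and a
uniform treatment of two saddles.

\subsection*{Outline}
Section \ref{projections} fixes notation and disposes of the case in which a
meridian misses $F$. Section \ref{gates} defines blocking, and Section
\ref{both} proves (1). Section \ref{neither} finds the good position. Section
\ref{saddles} contains a lemma about curves on $\Sigma$, which is used in
Section \ref{bound} to prove (2). The theorem follows in Section \ref{proof}.

\section{Meridians and subsurface projections}\label{projections}

\subsection*{Conventions}
We work smoothly. The two splittings are $(\Sigma,H^-,H^+)$ and
$(\Lambda,V^-,V^+)$, and when $\Lambda$ is isotoped its \emph{sides} $V^\pm$
move with it. Curves are simple and closed. A curve is \emph{trivial} in a
surface if it bounds a disk there, and \emph{essential} otherwise. An
\emph{essential subsurface} of $\Sigma$ is a compact connected proper
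subsurface whose boundary curves are essential. As in \cite{JMM}, we assume
that $F$ is not a $3$-holed sphere, whose arc complex has diameter $2$. Thus
$c(F)=1$ exactly when $\chi(F)\ge-2$.

A \emph{meridian} of $H^\pm$ is an essential curve in $\Sigma$ that bounds a
disk in $H^\pm$. By Dehn's lemma it is enough that it be null-homotopic there.
If a curve $\gamma$ crosses a meridian $\beta$ exactly once, then the boundary
of a regular neighborhood of $\beta\cup\gamma$ is a band sum of two copies of
$\beta$, and so is a meridian of the same handlebody.

\subsection*{Projections}
For an essential subsurface $R$, let $\widehat R$ be the cover of $\Sigma$
corresponding to $\pi_1(R)$, compactified by its ideal boundary. It consists of
a copy of $R$ with collars attached. The vertices of $\AC(F)$ are the isotopy
classes of essential arcs and essential non-peripheral curves in $\widehat F$,
with endpoints held fixed when $F$ is an annulus. Classes with disjoint
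representatives are joined by an edge of length $1$.

For a curve $a$ in $\Sigma$, let $\pi_F(a)$ be the set of vertices represented
by lifts of $a$; see \cite{MM,MS}. Unless $F$ is an annulus, these are the
essential components of $a\cap F$ in minimal position. We say that $a$
\emph{cuts} $F$ if $\pi_F(a)\ne\emptyset$, and \emph{misses} $F$ otherwise. If
$a$ and $b$ cut $F$, let $d_F(a,b)$ be the \emph{largest} distance from a vertex
of $\pi_F(a)$ to a vertex of $\pi_F(b)$. This satisfies the triangle
inequality. In \cite{JMM} one vertex is selected from each projection, and
$d_F(\Sigma)$ is the least distance between the vertices selected for a
meridian of $H^-$ and a meridian of $H^+$. For any selection,
$$ d_F(\Sigma)\le d_F(m^-,m^+) $$
whenever $m^\pm$ are meridians of $H^\pm$ that cut $F$.

If $F\subset R$, then the interior of $\widehat F$ covers the interior of
$\widehat R$, so the same definitions apply to curves and proper arcs in
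$\widehat R$. For a curve in $R$ the two projections agree, because an
essential lift must meet the copy of $F$ in $\widehat F$. For any curve
$\delta$ in $\Sigma$, each vertex of $\pi_F(\delta)$ lies in $\pi_F(\delta')$
for some lift $\delta'$ of $\delta$ to $\widehat R$. We use two standard facts,
both in $\Sigma$ and in $\widehat R$.
\begin{itemize}
\item[(P1)] If $a$ and $b$ cut $F$ and are disjoint or equal, then
$d_F(a,b)\le1$. The projection of a closed curve depends only on its isotopy
class.
\item[(P2)] The members of a finite disjoint family of curves and arcs all miss
$F$ if and only if $F$ can be isotoped off their union.
\end{itemize}

\subsection*{Meridians that miss $F$}

\begin{lemma}\label{missing}
If a meridian of $H^-$ or $H^+$ misses $F$, then $d_F(\Sigma)\le3$.
\end{lemma}

\begin{proof}
Let $\beta$ be such a meridian, of the handlebody $H$. Given a curve $\delta$
and a vertex $v\in\pi_F(\delta)$, we will find a meridian $m$ of $H$ that cuts
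$F$ and whose whole projection lies within distance $3$ of $v$. It follows in
particular that each handlebody has a meridian cutting $F$, and taking $\delta$
to be such a meridian of the other handlebody proves the lemma.

We may assume that $\beta$ is nonseparating and that $F$ is not an annulus
parallel to $\beta$. Indeed, if $F$ is parallel to a nonseparating $\beta$,
first replace $\beta$ by the boundary of a $1$-holed torus containing it. If
$\beta$ separates, replace it by a nonseparating meridian on the side away from
$F$.

Let $R\supset F$ be the complement of an open annulus about $\beta$, and let
$\delta'\subset\widehat R$ be a lift of $\delta$ with $v\in\pi_F(\delta')$. We
construct $z$, $x$ and $m$ in turn, each cutting $F$ and each disjoint from or
equal to the one before. Then (P1) finishes the proof.

If $\delta'$ is an arc, put $z=\delta'$. Otherwise join $\delta'$ to
$\partial\widehat R$ by an arc, and let $z$ be the arc in the frontier of a
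regular neighborhood of the union. Since $\delta'$ is isotopic into a
neighborhood of $z\cup\partial\widehat R$, (P2) shows that $z$ cuts $F$.

If $z$ joins the two components of $\partial\widehat R$, put $x=z$. Otherwise
travel from the component that $z$ avoids until reaching $z$, and then turn
left or right alongside $z$. This gives two arcs joining the two components,
disjoint from $z$ and from each other. Since $z$ is isotopic into a
neighborhood of these arcs and $\partial\widehat R$, one of them cuts $F$. Call
it $x$.

Let $m$ be the frontier of a regular neighborhood $P$ of
$x\cup\partial\widehat R$. Isotoped into $R$, it is a band sum of two copies of
$\beta$, and so a meridian. If $m$ missed $F$, then $F$ would be isotopic into
the pair of pants $P$, because $x$ cuts $F$. So $F$ would be an annulus
parallel to $m$ or to $\beta$. The first is impossible since $x$ is disjoint
from $m$, and the second has been excluded.
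\end{proof}

\section{Gates}\label{gates}

Choose spines $\Gamma^\pm$ of $H^\pm$ and identify
$M\ssm(\Gamma^-\cup\Gamma^+)$ with $\Sigma\times\RR$, so that
$\Sigma=\Sigma\times\{0\}$ and $H^-$ lies below it. The second coordinate is
the \emph{height}. We write $\Sigma_t=\Sigma\times\{t\}$, and regard curves in
$\Sigma_t$ as curves in $\Sigma$ by projecting. Let
$\widetilde N=\operatorname{int}\widehat F\times\RR$, a cover of
$\Sigma\times\RR$.

A \emph{gate} is a surface $F'\times\{t\}$ with $F'$ isotopic to $F$ in
$\Sigma$. Its preimage in $\widetilde N$ has exactly one compact component, the
\emph{lifted gate}. A \emph{course} is a finite nonempty set of gates at
distinct heights.

\begin{definition}
A \emph{run} of a course is the projection to $M$ of a path in $\widetilde N$
that goes from the lowest lifted gate to the highest, stays between their
heights, and is inside a lifted gate whenever it is at the height of that gate.
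A compact set $X\subset M$ is \emph{blocked} if, for some course, some
neighborhood of $X$ contains no run.
\end{definition}

Three properties follow from the definition.
\begin{itemize}
\item[(B1)] A compact set disjoint from some gate is blocked.
\item[(B2)] If a course blocks $X$, then it blocks every compact subset of a
small enough neighborhood of $X$.
\item[(B3)] Any two blocked sets are blocked by a common course with at least
two gates.
\end{itemize}
For (B3), note that by compactness a course still blocks $X$ after a small
vertical translation. So we may assume that the two courses have no height in
common. Every run of their union then contains a run of each.

Given a course with at least two gates, choose an isotopy $F_t$ of $F$ in
$\Sigma$ that passes through the gates at their heights. Between the extreme
heights it sweeps out a \emph{track}
$$ W=\bigcup_t F_t\times\{t\}\cong F\times[0,1]. $$
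The track has a lift to $\widetilde N$ containing the lifted gates, so every
path in $W$ from its bottom to its top is a run.

\begin{lemma}\label{homotopic}
Any two runs of a course with at least two gates are homotopic through runs.
\end{lemma}

\begin{proof}
The part of $\widetilde N$ between the extreme heights deformation retracts
onto the lifted track, preserving heights. The deformation fixes the lifted
gates, so it moves runs through runs. In $F\times[0,1]$, any two paths from the
bottom to the top are homotopic through such paths.
\end{proof}

\section{Blocking implies containment}\label{both}

We use the following result of Waldhausen \cite[Corollary 3.2]{Wa}. \emph{Let
$Y$ be a compact connected orientable surface other than the sphere. A
connected two-sided incompressible surface in $Y\times[0,1]$, not a sphere,
whose boundary lies in $Y\times\{1\}$ is parallel to a subsurface of
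$Y\times\{1\}$.}

\begin{proposition}\label{contains}
If both sides of $\Lambda$ are blocked, then $\Lambda$ is ambient isotopic to a
surface that contains $F$.
\end{proposition}

\begin{proof}
Let $W$ be a track for a course that blocks both sides. By (B2) we may perturb
$\Lambda$ to be transverse to the faces and corners of $W$. No component of
$W\ssm\Lambda$ meets both the bottom and the top of $W$, since it would contain
a run. Take the union of the components that meet the bottom. Its frontier in
$W$ is a union of components of $\Lambda\cap W$, which is disjoint from the
bottom and the top and separates them. One of these components therefore has
odd intersection number with a vertical arc of $W$.

Compress this surface in $W$, keep a component whose intersection number is
odd, and repeat. The Euler characteristic increases each time, so we arrive at
an incompressible surface $S$. It is not a sphere, because $W$ is irreducible.
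Choosing each compression to avoid the disks added earlier, we find that $S$
lies in $\Lambda$ outside finitely many disjoint disks in its interior.

Apply Waldhausen's result to a product structure on $W$ in which $Y\times\{1\}$
is all of $\partial W$ except a small neighborhood of the bottom. Thus $S$ is
parallel to a subsurface of $\partial W$ disjoint from the bottom. This
subsurface meets the top, because the intersection number is odd, and so
contains the top, because $\partial S$ avoids it. Hence $F$ is isotopic in $M$
into $S$. Since $F$ is a regular neighborhood of a graph, it can be isotoped
further within $S$ off the disks, and so into $\Lambda$. The isotopy extension
theorem completes the proof.
\end{proof}

\section{Unblocked positions}\label{neither}

By critical points of a surface we mean those of the height function on it.

\begin{proposition}\label{position}
Suppose that no surface isotopic to $\Lambda$ has both sides blocked. Then
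$\Lambda$ can be isotoped so that neither side is blocked and, for some $T>0$:
\begin{enumerate}
\item[(i)] the heights $\pm T$ are regular, and the curves of
$\Lambda\cap\Sigma_{\pm T}$ are null-homotopic in $H^\pm$;
\item[(ii)] the critical points with heights in $[-T,T]$ are nondegenerate, and
at most one pair of them have the same height.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following observation twice.
\begin{itemize}
\item[$(*)$] If $V^+$ is unblocked at the start of an isotopy and $V^-$ is
unblocked at the end, then at some moment neither side is blocked.
\end{itemize}
Indeed, the times at which $V^+$ is blocked and the times at which $V^-$ is
blocked form two disjoint sets, which are open by (B2). Neither is the whole
interval, so they do not cover it.

\medskip\noindent\emph{Step 1: unblocking both sides.}
Identify the complement of spines of $V^\pm$ with $\Lambda\times\RR$. After a
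small isotopy these spines avoid $\Gamma^-\cup\Gamma^+$ and a graph of which $F$
is a regular neighborhood, and the $\RR$-coordinate has finitely many critical
points on each edge of $\Gamma^\pm$. Then every surface $\Lambda\times\{s\}$
meets $\Gamma^\pm$ in a finite set.

A thin neighborhood in $\Sigma$ of the graph is a gate. It is disjoint from the
negative side of $\Lambda\times\{s\}$ for $s\ll0$, and from the positive side
for $s\gg0$. These sides are blocked by (B1), so the opposite sides are not. By
$(*)$, some $\Lambda\times\{s\}$ has neither side blocked. Rename it $\Lambda$.

The finite sets $\Lambda\cap\Gamma^\pm$ lie in open balls $B^\pm\subset H^\pm$.
For large $T$ we have $\Lambda\cap\Sigma_{\pm T}\subset B^\pm$, and by Sard's
theorem we can take $\pm T$ regular. So (i) holds for $\Lambda$ and for all
surfaces $C^1$-close to it.

\medskip\noindent\emph{Step 2: general position.}
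Let $C$ be the compact set of critical points of $\Lambda$ with heights in
$[-T,T]$. Along $C$ the vertical field $\partial_t$ is transverse to $\Lambda$.
So there is a vector field on $M$ that points into $V^+$ along $\Lambda$ and
equals $\pm\partial_t$, with locally constant sign, on a relatively compact
neighborhood $U$ of $C$ in $\Sigma\times\RR$. Let $\varphi_r$ be its flow. For a
diffeomorphism $\psi$ of $M$, consider the surfaces
$$ \Lambda_r=\varphi_r\psi(\Lambda),\qquad |r|\le\epsilon. $$

Choose $\epsilon>0$ small, and then $\psi$ sufficiently $C^1$-close to the
identity. Then every $\Lambda_r$ satisfies (i). By compactness, its critical
points with heights in $[-T,T]$ are so close to $C$ that their flow lines stay
in $U$ for time $\epsilon$ in both directions. Near each of these points,
$\Lambda_r$ is therefore the vertical translate of $\psi(\Lambda)$ by $r$ or by
$-r$.

Morse functions are dense, and their critical values can be adjusted
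independently. So we can choose $\psi$ such that $\psi(\Lambda)$ has finitely
many critical points in $U$, all nondegenerate, with heights linearly
independent over $\mathbb Q$. Two of these reach the same height in $\Lambda_r$
only if their original heights differ by $2|r|$, which holds for at most one
pair. Thus \emph{every} $\Lambda_r$ satisfies (ii).

Finally, $\varphi_{\pm\epsilon}$ carries $V^\pm$ into its own interior, and
hence so does $\varphi_{\pm\epsilon}\psi$. The positive side of
$\Lambda_{-\epsilon}$ therefore contains $V^+$, and the negative side of
$\Lambda_\epsilon$ contains $V^-$. These two sides are unblocked by (B2). By
$(*)$, some $\Lambda_r$ has neither side blocked.
\end{proof}

\section{Pairs of saddles}\label{saddles}

Let $L$ be a closed $1$-manifold that bounds a possibly disconnected surface in
$\Sigma$, and let $x$ be an arc meeting $L$ exactly in its endpoints. On the
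side of $L$ containing $x$, a regular neighborhood of $x$ and the curves on
which it ends is a pair of pants $P_x$. Replacing those curves by the other
boundary curves of $P_x$ gives a $1$-manifold $L_x$, which is disjoint from $L$
up to isotopy. Since $\Lambda\cap\Sigma_t$ bounds $V^-\cap\Sigma_t$, this is how
it changes when $t$ passes a saddle.

\begin{lemma}\label{two saddles}
Let $x$ and $y$ be disjoint arcs as above. Suppose that $a$ and $b$ cut $F$ and
that each is a curve of $L_x$, $L$ or $L_y$. Then
$$ d_F(a,b)\le 2+c(F). $$
If $x$ or $y$ ends on a trivial curve, then $a$ and $b$ can be isotoped to meet
at most once.
\end{lemma}

\begin{proof}
We may suppose that $a$ and $b$ cannot be made disjoint. Then neither is
isotopic to a curve of $L$, and after relabeling $a\subset\partial P_x$ and
$b\subset\partial P_y$. The two pairs of pants must overlap, so $x$ and $y$ lie
on the same side of $L$ and end on a common curve. Thus $P_x\cup P_y$ is
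connected and has Euler characteristic $-2$.

Suppose that $x$, say, ends on a trivial curve, which bounds a disk $E$. Since
$a$ is neither trivial nor isotopic to a curve of $L$, the arc $x$ lies outside
$E$ with both ends on $\partial E$. So $a$ is isotopic to the union of $x$ and a
chord of $E$. Now $y$ also ends on $\partial E$, so the same holds for $y$ and
$b$. Hence $a$ and $b$ can be isotoped to meet once. In this case let $R$ be a
regular neighborhood of $a\cup b$, a $1$-holed torus, and replace $x$ and $y$ by
disjoint essential arcs of $R$ that avoid $a$ and $b$ respectively.

If $x$ and $y$ end only on essential curves, let $R$ be $P_x\cup P_y$ with its
trivial boundary curves capped off.

In either case $R$ is an essential subsurface with $\chi(R)\ge-2$, the arcs $x$
and $y$ are proper in $R$, and consecutive terms of $a,x,y,b$ are disjoint. If
a curve of $\partial R$ cuts $F$, then $d_F(a,b)\le2$ by (P1). Otherwise $F$ can
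be isotoped off $\partial R$, and it then lies in $R$ because $a$ cuts it. So
$\chi(F)\ge-2$ and $c(F)=1$. Extend $x$ and $y$ across the collars of
$\widehat R$. They cut $F$ by (P2), since $a$ and $b$ are isotopic into
neighborhoods of $x\cup\partial\widehat R$ and $y\cup\partial\widehat R$. Now
(P1) gives $d_F(a,b)\le3$.
\end{proof}

\section{Runs bound distance}\label{bound}

\begin{proposition}\label{distance}
If $\Lambda$ is positioned as in the conclusion of Proposition \ref{position},
then
$$ d_F(\Sigma)\le 2g(\Lambda)+c(F). $$
\end{proposition}

Choose regular heights $-T=t_0<\dots<t_n=T$ with at most one critical height
between consecutive ones. Call the $1$-manifolds $L_k=\Lambda\cap\Sigma_{t_k}$
\emph{levels}, and the components of the surfaces
$\Lambda\cap(\Sigma\times[t_{k-1},t_k])$ \emph{pieces}. A \emph{chain} is a
sequence
$$ \gamma_0,\ Z_1,\ \gamma_1,\ \dots,\ Z_r,\ \gamma_r $$
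of distinct curves and distinct pieces in which $\gamma_{q-1}$ and $\gamma_q$
are boundary curves of $Z_q$, with $\gamma_0\subset L_0$ and
$\gamma_r\subset L_n$.

\begin{lemma}\label{chain}
There is a chain all of whose curves cut $F$.
\end{lemma}

\begin{proof}
By (P2), there is a gate at each height $t_k$ that is disjoint from the curves
of $L_k$ that miss $F$. We take its boundary transverse to $L_k$. Neither side
is blocked, so every neighborhood of either side contains a run of this course.
Choose a vector field on $\Sigma\times[-T,T]$ that is transverse to $\Lambda$
and tangent to the surfaces $\Sigma_{t_k}$ and to the boundaries of the gates.
Its flow takes runs to runs, and pushes a neighborhood of either side, forwards
or backwards, into the interior of that side. So there is a run in the interior
of $V^-$ and a run in the interior of $V^+$.

By Lemma \ref{homotopic}, these runs are the left and right edges of a map of a
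square whose vertical segments are all runs. The preimage of $\Lambda$ is a
closed set that separates the left edge from the right edge. It therefore
contains a connected set joining the bottom edge to the top edge. The image of
this set is a connected subset of $\Lambda\cap(\Sigma\times[-T,T])$ that meets
$L_0$ and $L_n$. It meets the levels only inside the gates, and so only in
curves that cut $F$. Hence $L_0$ and $L_n$ are joined by a sequence of pieces
and curves that cut $F$, and a shortest such sequence is a chain.
\end{proof}

\begin{proof}[Proof of Proposition \ref{distance}]
Since $g(\Lambda)\ge2$, any bound $d_F(\Sigma)\le3$ suffices. By Lemma
\ref{missing} we may therefore assume that every meridian of $H^-$ and $H^+$
cuts $F$.

\medskip\noindent\emph{Separating the critical points.}
Take the chain given by Lemma \ref{chain}. If two critical points have the same
height, raise one of them slightly, without changing any $L_k$, and insert a
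new level between them. Now consecutive levels are disjoint up to isotopy in
$\Sigma$, and every piece is a disk, an annulus or a pair of pants.

Subdividing the old pieces, we obtain a chain for the new levels, for which we
keep the same notation. Each added curve is parallel to a curve of the old
chain, with one possible exception. An old piece containing two saddles is cut
into two pairs of pants and some collars, and the chain may pass from one pair
of pants to the other through a common boundary curve $e$. Thus every curve of
the chain cuts $F$, except possibly $e$. If $e$ occurs, then its level and the
two adjacent levels have the form $L$, $L_x$, $L_y$ of Lemma
\ref{two saddles}, where $x$ and $y$ are short arcs near the two saddles. Both
arcs have an end on $e$.

\medskip\noindent\emph{Finding the meridians.}
Each piece lies between two consecutive levels. Call it \emph{low} if one of
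these levels contains a meridian of $H^-$, and \emph{high} if one of them
contains a meridian of $H^+$. The curves $\gamma_0$ and $\gamma_r$ are essential
in $\Sigma$, so by (i) the piece $Z_1$ is low and $Z_r$ is high. Choose
$i\le j$ with $Z_i$ low, $Z_j$ high and $j-i$ minimal, and let $m^-$ and $m^+$
be corresponding meridians. Consecutive terms of the sequence
\begin{equation}\label{path}
m^-,\ \gamma_i,\ \gamma_{i+1},\ \dots,\ \gamma_{j-1},\ m^+
\end{equation}
lie in the same level or in consecutive levels, and so are disjoint up to
isotopy. If $j\le i+1$, then (P1) or Lemma \ref{two saddles} gives
$d_F(m^-,m^+)\le3$. So assume that $j>i+1$. Call $Z_{i+1},\dots,Z_{j-1}$ the
\emph{inner} pieces. By minimality they are neither low nor high.

We claim that \emph{a boundary curve of an inner piece that is trivial in
$\Lambda$ is trivial in $\Sigma$.} If not, then its level contains curves that
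are trivial in $\Lambda$ and essential in $\Sigma$. Choose one that is
innermost in $\Lambda$, and cut its disk along the level. The part adjacent to
the curve is a planar surface on one side of the level surface, and its other
boundary curves are trivial in $\Sigma$. So the curve is null-homotopic on that
side, and is a meridian. This makes the inner piece low or high, a
contradiction.

\medskip\noindent\emph{Counting.}
Suppose first that $\gamma_i,\dots,\gamma_{j-1}$ are all essential in
$\Lambda$, and let $Z_q$ be an inner piece. If $Z_q$ is an annulus, then
$\gamma_{q-1}$ and $\gamma_q$ are isotopic in $\Sigma$. The same holds if $Z_q$
is a pair of pants with a boundary curve that is trivial in $\Lambda$, because
this must be the third curve, and by the claim it is trivial in $\Sigma$. The
remaining inner pieces are pairs of pants with disjoint interiors and with
boundary essential in $\Lambda$. There are at most
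$-\chi(\Lambda)=2g(\Lambda)-2$ of them.

Including the first and last steps, the isotopy class in \eqref{path} therefore
changes at most $2g(\Lambda)$ times. Delete repetitions. If every term cuts
$F$, then (P1) gives $d_F(m^-,m^+)\le2g(\Lambda)$. Otherwise the only term that
misses $F$ is $e$. The two steps to and from $e$ are among those counted, and
by Lemma \ref{two saddles} they contribute at most $2+c(F)$ together. So
$d_F(m^-,m^+)\le2g(\Lambda)+c(F)$.

Suppose finally that some $\gamma_q$ in \eqref{path} is trivial in $\Lambda$.
By the claim it is trivial in $\Sigma$, so it is $e$. The disk that it bounds in
$\Lambda$ contains $Z_q$ or $Z_{q+1}$; by symmetry, say $Z_q$. Then
$\gamma_{q-1}$ is trivial in $\Lambda$ and cuts $F$, so $Z_q$ is not inner and
$q=i$. By Lemma \ref{two saddles}, the curves $m^-$ and $\gamma_{i+1}$ can be
isotoped to meet at most once. If they cross, replace $m^-$ by the boundary of
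a regular neighborhood of their union, which is again a meridian of $H^-$. Now
$m^-$ is disjoint from $\gamma_{i+1}$, and we can delete $e$ from \eqref{path}.
The count above then gives $d_F(m^-,m^+)\le2g(\Lambda)$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If no surface isotopic to $\Lambda$ had both sides blocked, then Propositions
\ref{position} and \ref{distance} would give
$d_F(\Sigma)\le2g(\Lambda)+c(F)$, contrary to hypothesis. So some such surface
has both sides blocked, and Proposition \ref{contains} applies.
\end{proof}

\begin{remark}\label{boundary}
Only Lemma \ref{missing} needs handlebodies. If $M$ is compact with boundary,
then the spines include the components of $\partial M$. The surfaces
$\Lambda\times\{s\}$ avoid these, and the rest of the proof is unchanged once
general position is applied to the graphs in the spines. So Theorem \ref{main}
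also holds for such $M$, provided that $d_F(\Sigma)$ is defined and that, if
$H^-$ or $H^+$ is not a handlebody, all of its meridians cut $F$. We make no
claim about bounded manifolds without this proviso. The arXiv version of
\cite{JMM} admits compression bodies in its definitions, but its Lemma 2.1
likewise concerns only handlebodies, and the published theorem is stated for
closed $M$.
\end{remark}

\end{document}
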